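\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\hZ}{\tfrac12\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\re}{Re}

\begin{document}
\setlength\parskip{5pt}

\title[Branch points of stationary two-valued graphs]{Branch points of stationary
two-valued graphs: asymptotics from a frequency gap inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
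Krummel and Wickramasekera proved that at $\Hm^{n-2}$-a.e.\ branch point of a
stationary $n$-dimensional two-valued $C^{1,\mu}$ graph, the difference of the two
values approaches a unique non-zero cylindrical harmonic function at a power rate.
We give a short proof, which shows moreover that the exceptional set has Hausdorff
dimension at most $n-3$. The main step bounds the distance from the frequency to
$\frac12\mathbb Z$ linearly by the drop of the frequency at $n-1$ nearby points. It
follows from a Pohozaev identity and Fourier series on circles. We also recover
their theorems on the rectifiability of the branch set and on its regularity near
points of frequency $3/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At a branch point of a minimal submanifold the tangent cone is a plane with
multiplicity, and it says nothing about the shape of the nearby singular set. That
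information lies in the way the sheets separate. For stationary two-valued
$C^{1,\mu}$ graphs, Simon and Wickramasekera \cite{SW16} proved optimal regularity
and showed that the branch set has dimension at most $n-2$. Krummel and
Wickramasekera \cite{KW21} then found the leading term of the separation at almost
every branch point, and proved that the branch set is rectifiable.

Their proof adapts Simon's theory of cylindrical tangent cones \cite{Sim93}. One
writes the solution as a graph over a cylindrical model, shows that the excess does
not concentrate along the axis, blows up, and proves decay for the resulting linear
problem. The same scheme is used for multi-valued harmonic functions
\cite{KW13,KW17}, and recently for area minimizing currents \cite{KW26} and
$\mathbb Z_2$-harmonic spinors \cite{LPZ26}. The method of Naber and Valtorta
\cite{NV20} is another route to rectifiability \cite{DMSV18}, but it does not give a
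rate of convergence. Here we replace the excess decay argument by a direct
computation.

Throughout, $n\ge2$, $\mu\in(0,1]$, $\Omega\subset\R^n$ is open, and
$u=\{u_1,u_2\}$ is a $C^{1,\mu}$ function from $\Omega$ to the space
$\mathcal A_2(\R^m)$ of unordered pairs. We assume that $M=\operatorname{graph}u$,
counted twice where $u_1=u_2$, is a stationary varifold in $\Omega\times\R^m$. Let
$\mathcal B_u$ be the set of points near which $u$ does not split into two
single-valued $C^1$ functions. The points of $M$ above $\mathcal B_u$ are the
\emph{branch points}, and they form the set $\sing M$.

\subsection{Main results}
The theorems are lettered as in \cite{KW21}. The first is the main theorem of that
paper, where the exceptional set is shown to be $\Hm^{n-2}$-null.

\noindent\textbf{Theorem A.} \emph{There is a set $\mathcal S\subset\sing M$ of
Hausdorff dimension at most $n-3$, empty if $n=2$, such that the following holds for
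each $P\in\sing M\setminus\mathcal S$. In some ball $B^{n+m}_{\rho_P}(0)$, the set
$M-P$ coincides with the graph of a $C^{1,1/2}$ function
$\widetilde u_P:B^{n+m}_{\rho_P}(0)\cap T_PM\to\mathcal A_2(T_PM^\perp)$ whose
average $\widetilde h_P$ is $C^{1,1}$. In suitable orthonormal coordinates on $T_PM$,
\begin{equation}\label{expansion}
\begin{gathered}
\widetilde u_P(X)=\bigl\{\widetilde h_P(X)\pm\bigl(\re(c_P(x_1+ix_2)^{k_P/2})
+\epsilon_P(X)\bigr)\bigr\},\\
|\epsilon_P(X)|\le C_P|X|^{k_P/2+\gamma_P},
\end{gathered}
\end{equation}
where $k_P\ge3$ is an integer, $0\ne c_P\in T_PM^\perp\otimes\mathbb C$ and
$C_P,\gamma_P>0$. In particular the tangent function at $P$ is unique, and
$\sigma^{-n-k_P}\int_{B_\sigma}|\epsilon_P|^2\le C'_P\sigma^{2\gamma_P}$ for
$0<\sigma<\rho_P$.}

The expansion can also be written over the original domain.

\noindent\textbf{Theorem A$'$.} \emph{Let $P\in\sing M\setminus\mathcal S$ lie above
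$Z$, let $Du(Z)=\{\Lambda,\Lambda\}$, and put $A_Z=(\Id+\Lambda^T\Lambda)^{1/2}$, so
that $\|A_Z-\Id\|\le\|\Lambda\|$. Let $h$ be the average of $u$. There are a rotation
$q_Z$ of $\R^n$, a vector $c\in\mathbb C^m\setminus\{0\}$ and $\gamma>0$ such that,
with $\varphi(X)=\re(c(x_1+ix_2)^{k_P/2})$,
\[
u(Z+X)=\bigl\{h(Z+X)\pm\bigl(\varphi(q_ZA_ZX)+O(|X|^{k_P/2+\gamma})\bigr)\bigr\}.
\]}

At the lowest frequency there are no exceptional points, and the estimates are
locally uniform.

\noindent\textbf{Theorem B.} \emph{Suppose that some tangent function at
$P_0\in\sing M$ is homogeneous of degree $3/2$. Then near $P_0$ the set $\sing M$ is
an $(n-2)$-dimensional $C^{1,\gamma}$ submanifold for some $\gamma>0$. At each of its
points \eqref{expansion} holds with $k_P=3$, and with $\rho_P$, $C_P$, $\gamma_P$
independent of $P$.}

\noindent\textbf{Theorem C.} \emph{The set $\sing M$ is countably
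$(n-2)$-rectifiable, and it is discrete if $n=2$. For each closed ball
$B\subset\Omega$, the set $\sing M\cap(B\times\R^m)$ is a finite disjoint union of
locally compact sets, each of locally finite $\Hm^{n-2}$ measure. It has positive
$\Hm^{n-2}$ measure if $\mathcal B_u$ meets the interior of $B$.}

The last sentence is already in \cite{SW16}. Apart from standard facts, we use only
the results of \cite{SW16} listed in Theorem~\ref{SW}, which are also the starting
point of \cite{KW21}. We do not revisit the application to stable hypersurfaces
\cite[Theorem D]{KW21}, which combines Theorems A and C with other work, nor the
higher regularity of the submanifold in Theorem B.

\subsection{The method and its sources}
Suppose that $W$ is harmonic, has frequency $N$, and is within $\varepsilon$ of
being homogeneous and invariant along an axis of codimension two. Let $\theta$ be
the angle around the axis. Then $W_{\theta\theta}+N^2W=O(\varepsilon)$. A two-valued
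function is $4\pi$-periodic in $\theta$, so $N$ is within $O(\varepsilon)$ of $\hZ$.
A Pohozaev identity shows that the Rayleigh quotient
$\int|W_\theta|^2/\int|W|^2$ equals $N^2+O(\varepsilon^2)$, and this improves the
bound to $O(\varepsilon^2)$ (Theorem~\ref{gap}). On the other hand, $\varepsilon^2$
is controlled by the drop of the frequency at $n-1$ points in general position. So
at each scale the frequency falls by a definite fraction of its distance to $\hZ$,
except at points near an $(n-3)$-plane. Counting scales gives Theorem A.

The closest precedent for this last step is the work of Franceschini and Serra
\cite{FS24} on the thin obstacle problem, which builds on \cite{FRS24}. They obtain
power decay outside a set of dimension $n-3$ from a positive density of good scales,
and we use that idea. The quantity they follow is the distance to the family of
two-dimensional solutions, while ours is the frequency itself. The count over
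patterns of scales is that of Cheeger and Naber \cite{CN13}. The vector field in the
Pohozaev identity is the one used in \cite{Sim93,KW13,KW21} to show that the excess
does not concentrate. The spectral step is the Kato--Temple argument \cite{Kat49}.
The principle that frequency drops at two points control the derivative in the
direction joining them is from \cite{DMSV18}; we derive it from a commutator.

\section{Preliminaries on two-valued functions}\label{sec:prelim}

We write $B_R=B_R(0)\subset\R^n$, $\|\cdot\|_{B_R}$ for the $L^2(B_R)$ norm, and
$D_\xi=\xi\cdot D$. The metric on $\mathcal A_2(\R^m)$ is
\[
\G(a,b)^2=\min\{|a_1-b_1|^2+|a_2-b_2|^2,\ |a_1-b_2|^2+|a_2-b_1|^2\}.
\]
A two-valued function of the form $w=\{\pm w_1\}$ is \emph{symmetric}. If it is
$C^1$, we put $\K_w=\{w=0,\ Dw=0\}$. Near a point outside $\K_w$ there is a $C^1$
branch $w_1$, unique up to sign, and we call $w$ \emph{harmonic} if these branches
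are harmonic. Expressions linear in $w$ and its derivatives are computed on a local
branch. Their norms and pairwise products are single-valued.

Let $h=\frac12(u_1+u_2)$, $w=\{\pm\frac12(u_1-u_2)\}$ and $\K=\K_w$, so that
$\mathcal B_u\subset\K$. Near a point $P$ above $\K$, the varifold $M-P$ is also the
graph of a two-valued $C^{1,\mu}$ function $\widetilde u_P$ over $T_PM$. We denote
its symmetric part by $\widetilde w_P$. A \emph{tangent function} at $P$ is a limit
of $\widetilde w_P(r\,\cdot)/\|\widetilde w_P(r\,\cdot)\|_{B_1}$ along a sequence
$r\downarrow0$.

After a rigid motion and a dilation, we may assume near any given branch point that
\begin{equation}\label{chart}
\Omega=B_1,\quad 0\in\mathcal B_u,\quad u(0)=\{0,0\},\quad Du(0)=\{0,0\},\quad
\|u\|_{C^{1,\mu}(B_1)}\le\varepsilon_0 .
\end{equation}

\begin{theorem}[Simon--Wickramasekera]\label{SW}
If \eqref{chart} holds with $\varepsilon_0=\varepsilon_0(n,m,\mu)$ small, then:
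\begin{enumerate}
\item[(i)] On $B_{1/4}$ we have $h\in C^{1,1}$ and $w\in C^{1,1/2}$, and
$|w|+d|Dw|+d^2|D^2w|\le Cd^{3/2}$ off $\K$, where $d=\dist(\cdot,\K)$.
\item[(ii)] $\dim_{\Hm}\K\le n-2$, and $\mathcal B_u$ has positive $\Hm^{n-2}$
measure in every open set that it meets.
\item[(iii)] For some $\beta\in(0,1)$ and all balls $B_{2\rho}(Z)\subset B_{1/4}$,
\[
\sup_{B_\rho(Z)}(|w|+\rho|Dw|)+\rho^{1+\beta}[Dw]_{\beta,B_\rho(Z)}
\le C\rho^{-n/2}\|w\|_{L^2(B_{2\rho}(Z))}.
\]
\end{enumerate}
In addition:
\begin{enumerate}
\item[(iv)] A symmetric harmonic $C^{1,\beta}$ function on $\R^n$ that is
homogeneous of degree $3/2$ equals $\{\pm\re(c(x_1+ix_2)^{3/2})\}$ in suitable
orthonormal coordinates.
\end{enumerate}
\end{theorem}

See \cite{SW16}: Theorems 7.1 and 7.4 for (i), Theorem 8.10 for (ii), Lemma 3.2 for
(iii), and Section 4 for (iv). Part (iv) is needed only for Theorem B.

Assume \eqref{chart}. Off $\K$ the sheets $u_l=h\pm w$ are smooth and solve
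$g^{ij}(Du_l)D_{ij}u_l=0$, where $(g^{ij}(\Lambda))=(\Id+\Lambda^T\Lambda)^{-1}$. Put
\[
a^{ij}=\tfrac12\bigl(g^{ij}(Dh+Dw)+g^{ij}(Dh-Dw)\bigr).
\]
Subtracting the two equations gives $|a^{ij}D_{ij}w|\le C|D^2h||Dw|$. Since $a$ is
even in $Dw$, we have $|Da|\le C(|D^2h|+|Dw||D^2w|)\le C$ on $B_{1/4}\setminus\K$.
A continuous function with bounded gradient off a closed $\Hm^{n-1}$-null set is
Lipschitz. Hence $a$, $w\cdot D_iw$ and $D_iw\cdot D_jw$ are Lipschitz on $B_{1/4}$,
which justifies our uses of the divergence theorem. Also
\begin{equation}\label{pde}
|\dvg(aDw)|\le C|Dw|\ \text{ on }B_{1/4}\setminus\K,\qquad \tfrac14\Id\le a\le\Id .
\end{equation}

\section{Graphs over the tangent plane at a branch point}

The next lemma allows us to work over one fixed plane. It does not assume
\eqref{chart}. Let $P=0$ be a branch point and $Du(0)=\{\Lambda,\Lambda\}$. Let
$\pi$, $\pi^\perp$ be the orthogonal projections onto $T_PM$ and $T_PM^\perp$.
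Define linear isomorphisms
\[
\iota:\R^n\to T_PM,\quad \iota X=(X,\Lambda X),\qquad
\Pi:\R^m\to T_PM^\perp,\quad \Pi y=\pi^\perp(0,y).
\]
Note that $\iota\circ(\Id+\Lambda^T\Lambda)^{-1/2}$ is an isometry.

\begin{lemma}\label{tilt}
If $P_1=(X_1,Y_1)\in M$ and $t=|P_1|$ is small, then
\begin{equation}\label{tilt1}
|\pi P_1-\iota X_1|\le Ct^{1+\mu},\qquad
\G\bigl(\widetilde w_P(\pi P_1),\Pi w(X_1)\bigr)\le Ct^\mu|w(X_1)|.
\end{equation}
Consequently, if $\psi$ is symmetric, locally Lipschitz and homogeneous of degree
$\alpha\ge1$, and $0<\gamma\le\mu$, then
\[
\G(w(X),\psi(X))=O(|X|^{\alpha+\gamma})\iff
\G(\widetilde w_P(\iota X),\Pi\psi(X))=O(|X|^{\alpha+\gamma}).
\]
The constants introduced depend only on $n$, $m$, $\alpha$ and local bounds for $u$
in $C^{1,\mu}$ and $\psi$ in $C^{0,1}$.
\end{lemma}

\begin{proof}
Let $P_2$ be the second point of $M$ near $0$ with $\pi P_2=\pi P_1$. Write
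$P_l=\iota X_l+(0,y_l)$, where $y_l$ is a value at $X_l$ of
$\widehat u=u-\Lambda X$. On $B_{2t}$, which contains $X_1$ and $X_2$, we have
$|\widehat u|\le Ct^{1+\mu}$ and $\operatorname{Lip}\widehat u\le Ct^\mu$. This gives
the first estimate. If $P_1=P_2$, this point has multiplicity two and both sides of
the second estimate vanish.

Otherwise $0\neq P_1-P_2=\pi^\perp(P_1-P_2)=\Pi(y_1-y_2)$, so
$|X_1-X_2|\le|y_1-y_2|$. Hence $\widehat u(X_1)$ has a value $y'$ with
$|y'-y_2|\le Ct^\mu|y_1-y_2|$. For small $t$ this forces $y'\ne y_1$, so
$w(X_1)=\{\pm\frac12(y_1-y')\}$. Since
$\widetilde w_P(\pi P_1)=\{\pm\frac12\Pi(y_1-y_2)\}$, we obtain \eqref{tilt1}. The
equivalence follows, because $X_1$ and $\pi P_1$ range over neighbourhoods of $0$ and
$\G(\psi(X_1),\psi(\iota^{-1}\pi P_1))\le Ct^{\alpha+\mu}$.
\end{proof}

\section{The frequency function and doubling}

In Sections 4--7 we assume \eqref{chart} and put $K=\K\cap\overline B_{1/8}$.
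Constants may depend on $u$, but not on the point $Z\in K$ or the radius $r$. Let
$S_Z=a(Z)^{1/2}$, so that $\frac12\Id\le S_Z\le\Id$, and define
\[
\lambda(Z,r)=\|w(Z+rS_Z\,\cdot)\|_{B_1},\qquad
w_{Z,r}(X)=\frac{w(Z+rS_ZX)}{\lambda(Z,r)}.
\]
By Theorem~\ref{SW}(ii), $\lambda>0$. The following is the monotonicity formula of
Garofalo and Lin \cite{GL87}, in a form with solid integrals as in
\cite{Kuk00,Zhu16,Dav25}.

\begin{lemma}\label{freq}
There are $r_0>0$ and a bounded continuous function $N$ on $K\times(0,100r_0]$, of
class $C^1$ in $r$, such that
\begin{gather}
r\partial_r\log\lambda(Z,r)=\int_{B_1}w_{Z,r}\cdot(X\cdot Dw_{Z,r})=N(Z,r)+O(r),
\label{growth}\\
\|(X\cdot D-N(Z,r))w_{Z,r}\|_{B_1}^2+r\le Cr\,\partial_rN(Z,r).\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
The first equality in \eqref{growth} is differentiation under the integral. After
the change of variables $X\mapsto Z+S_ZX$ we may assume that $Z=0$ and $a(0)=\Id$. Put
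\begin{gather*}
f=\dvg(aDw),\qquad q=a^{ij}D_iw\cdot D_jw,\\
\chi=\frac{aX\cdot X}{|X|^2},\qquad Y=\frac{aX}{\chi},\qquad
\omega=\frac{r^2-|X|^2}2 .
\end{gather*}
Then $\chi=1+O(|X|)$, $DY=\Id+O(|X|)$ and $Y\cdot X=|X|^2$. By \eqref{pde},
\begin{equation}\label{rellich}
\begin{aligned}
\dvg(qY-2D_Yw\cdot aDw)&=q\dvg Y+(D_Ya^{ij})D_iw\cdot D_jw\\
&\quad-2a^{ij}D_iY^kD_kw\cdot D_jw-2D_Yw\cdot f\\
&=(n-2+O(|X|))\,q .
\end{aligned}
\end{equation}
Consider the following integrals over $B_r$:
\[
H=\int\chi|w|^2,\quad I=\int\chi\,w\cdot D_Yw,\quad J=\int\chi|D_Yw|^2,\quad
E=\int\omega q .
\]
The divergence theorem for the fields $|w|^2aX$, $\ \omega\,w\cdot aDw$ and
$\omega(qY-2D_Yw\cdot aDw)$ gives, in this order,
\begin{gather*}
rH'=(n+O(r))H+2I,\qquad I=E+\int\omega\,w\cdot f,\\
rE'=r^2\int q=(n+O(r))E+2J .
\end{gather*}
Put $\nu=I/H$ and $V=J/H-\nu^2=H^{-1}\int\chi|D_Yw-\nu w|^2$. The second identity
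gives $|I-E|\le Cr\sqrt{HE}$. So for $r\le r_1$, with $r_1$ small, we have
$\nu\ge-\frac12$ and $E\le C(1+\nu)H$. Differentiating that identity and using
$r^2\int|w||f|\le Cr\sqrt{H\,rE'}$, we get
\[
rI'=nI+2J+O(r)(1+\nu+\sqrt V)H .
\]
Hence
\[
r\nu'=2V+O(r)(1+\nu+\sqrt V)\ge V-Cr(1+\nu),
\]
and $e^{Cr}(1+\nu)$ is non-decreasing. As $K$ is compact, $\nu(r_1)$ is bounded
independently of $Z$. Thus $|\nu|\le C$ on $(0,r_1]$.

The first identity now gives $H(2r)\le CH(r)$ for $r\le r_1/2$, and so
$r^2\int_{B_r}|Dw|^2\le CE(2r)\le CH(r)$. We may therefore replace $\chi$ by $1$ and
$Y$ by $X$ at the cost of errors $O(r)$:
\[
\int_{B_1}w_{Z,r}\cdot(X\cdot Dw_{Z,r})=\nu+O(r),\qquad
\|(X\cdot D-\nu)w_{Z,r}\|_{B_1}^2\le C(V+r^2).
\]
Take $N=\nu+C_1r$, with $C_1$ so large that $rN'\ge V+r$.
\end{proof}

From now on $r\le r_0$. The \emph{frequency} $\N(Z)=\lim_{r\downarrow0}N(Z,r)$ is an
infimum of continuous functions, so it is upper semicontinuous. By \eqref{growth} it
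equals $\lim_{r\downarrow0}\log\lambda(Z,r)/\log r$. Since $\lambda\le Cr^{3/2}$,
\[
N(Z,r)\ge\N(Z)\ge3/2 .
\]
By \eqref{growth} again, $\lambda(Z,\cdot)$ has comparable values at comparable
radii. We refer to this as \emph{doubling}. It also lets us change the centre. If
$Z,Z'\in K$, $|Z'-Z|\le r$ and $\xi=S_Z^{-1}(Z'-Z)/r$, then
\begin{equation}\label{centre}
w_{Z',r}(X')=c\,w_{Z,r}(X),\qquad X=\xi+S_Z^{-1}S_{Z'}X',\qquad C^{-1}\le c\le C .
\end{equation}
This substitution and its inverse map $B_R$ into $B_{2R+2}$. It turns the operator
$X'\cdot D$ into $(X-\xi)\cdot D$.

\begin{lemma}\label{cacc}
The function $W=w_{Z,r}$ satisfies $\|W\|_{C^{1,\beta}(B_{20})}\le C$ and
$\|\Delta W\|_{B_{10}}\le Cr$. If $v=(tX+b)\cdot DW-sW$, with $t,s\in\R$ and
$b\in\R^n$ in a fixed bounded set, then
\begin{equation}\label{cacc1}
\|Dv\|_{B_R}\le C(\|v\|_{B_{R+1}}+r)\qquad(1\le R\le9).
\end{equation}
\end{lemma}

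\begin{proof}
The first bound follows from Theorem~\ref{SW}(iii) and doubling. Each $v$ as above
is continuous up to sign and vanishes on $\K_W$. So for a cut-off function $\zeta$
and $\delta>0$, the function $\zeta^2\operatorname{sgn}(v)(|v|-\delta)_+$, taken
componentwise, is supported away from $\K_W$ and changes sign with $W$. Suppose that
$\dvg(\widetilde aDv)=\dvg F+F_0$ off $\K_W$, with $\widetilde a$ uniformly elliptic.
Testing with this function and letting $\delta\downarrow0$ gives the Caccioppoli
inequality
\[
\|Dv\|_{B_R}\le C(\|v\|_{B_{R+1}}+\|F\|_{B_{R+1}}+\|F_0\|_{B_{R+1}}).
\]
First let $\widetilde a=S_Z^{-1}a(Z+rS_ZX)S_Z^{-1}$ and $f=\dvg(\widetilde aDW)$. Then
$|\widetilde a-\Id|+|D\widetilde a|+|f|\le Cr$ on $B_{20}$, and
\[
\dvg(\widetilde aD(D_lW))=D_lf-\dvg((D_l\widetilde a)DW).
\]
This gives $\|D^2W\|_{B_{10}}\le C$, and hence $\|\Delta W\|_{B_{10}}\le Cr$. Now
\eqref{cacc1} follows from
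\[
\Delta v=\dvg((tX+b)\Delta W)+((2-n)t-s)\Delta W.\qedhere
\]
\end{proof}

\section{A priori estimates: the frequency gap inequality}

For $Z\in K$ and $r\le r_0$, define the \emph{frequency drop}
\[
p(Z,r)=N(Z,20r)-N(Z,r).
\]
When $Z$ and $r$ are understood we write
\[
W=w_{Z,r},\qquad N=N(Z,r),\qquad L=X\cdot D-N .
\]

\begin{lemma}\label{drop}
We have
\begin{equation}\label{drop1}
\|LW\|_{B_{10}}^2+r\le Cp(Z,r).
\end{equation}
If also $Z'\in K$, $|Z'-Z|\le r$ and $\xi=S_Z^{-1}(Z'-Z)/r$, then
\begin{equation}\label{drop2}
\|D_\xi W\|_{B_2}^2\le C\bigl(p(Z,r)+p(Z',r)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p(Z,r)$. By \eqref{mono} there is $s\in[10r,20r]$ with
\[
\|(X\cdot D-N(Z,s))w_{Z,s}\|_{B_1}^2+s\le Cp .
\]
Since $|N(Z,s)-N|^2\le p^2\le Cp$, rescaling and doubling give \eqref{drop1}.

Let $L'=(X-\xi)\cdot D-N(Z',r)$. By \eqref{centre} and \eqref{drop1} at $Z'$, we have
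$\|L'W\|_{B_4}^2\le Cp(Z',r)$. The commutator of $L$ and $L'$ is $D_\xi$, so
\[
D_\xi W=L(L'W)-L'(LW).
\]
Now apply \eqref{cacc1} to $L'W$ and to $LW$.
\end{proof}

The next inequality is the main point of the paper. It does not assume that $W$ is
close to any model.

\begin{theorem}\label{gap}
In any orthonormal coordinates $X=(x,y)\in\R^2\times\R^{n-2}$,
\[
\dist(N,\hZ)\le C\mathcal E,\qquad\text{where}\quad
\mathcal E=\|LW\|_{B_2}^2+\|D_yW\|_{B_2}^2+r .
\]
\end{theorem}

\begin{proof}
Let $\theta$ be the polar angle of $x$. We claim that
\begin{equation}\label{two}
\|W_{\theta\theta}+N^2W\|_{B_1}^2\le C\mathcal E,\qquad
\bigl|\,\|W_\theta\|_{B_1}^2-N^2\bigr|\le C\mathcal E .
\end{equation}
Since $|x|^2\Delta_x=(x\cdot D_x)^2+\partial_\theta^2$ and
$x\cdot D_x-N=L-y\cdot D_y$,
\[
W_{\theta\theta}+N^2W=|x|^2(\Delta W-\Delta_yW)-(x\cdot D_x+N)(LW-y\cdot D_yW).
\]
Lemma~\ref{cacc}, applied to $LW$ and $D_{y_j}W$, gives the first estimate in
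\eqref{two}.

For the second, let $\omega=\frac12(1-|X|^2)$ and $\zeta=\omega\,(x,0)$. The
divergence theorem for $|DW|^2\zeta-2D_\zeta W\cdot DW$ gives
\begin{multline*}
\int_{B_1}\Bigl(2\omega|D_yW|^2-|x|^2|DW|^2+2(X\cdot DW)\cdot(x\cdot D_xW)\Bigr)\\
=2\int_{B_1}D_\zeta W\cdot\Delta W=O(r).
\end{multline*}
Substitute $|x|^2|DW|^2=|x\cdot D_xW|^2+|W_\theta|^2+|x|^2|D_yW|^2$ and
$x\cdot D_xW=X\cdot DW-y\cdot D_yW$. The terms linear in $D_yW$ cancel, leaving
\[
\int_{B_1}|W_\theta|^2=\int_{B_1}\Bigl(|X\cdot DW|^2-|y\cdot D_yW|^2
+(2\omega-|x|^2)|D_yW|^2\Bigr)+O(r).
\]
We have $\|W\|_{B_1}=1$, and $\int_{B_1}W\cdot LW=O(r)$ by \eqref{growth}. Hence
$\|X\cdot DW\|_{B_1}^2=N^2+\|LW\|_{B_1}^2+O(r)$. This proves \eqref{two}.

The image of $\K_W$ under $(x,y)\mapsto(|x|,y)$ is a null set in $\R^{n-1}$. So
almost every circle on which $|x|$ and $y$ are constant misses $\K_W$. On such a
circle a branch of $W$ continues to a smooth $4\pi$-periodic function of $\theta$,
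which we expand in the modes $e^{\pm ik\theta/2}$, $k\ge0$. Let $m_k$ be the squared
$L^2(B_1)$ norm of the $k$-th mode, and let $t_k=k^2/4-N^2$. By Parseval's identity
and \eqref{two},
\[
\sum m_k=1,\qquad\sum m_kt_k^2\le C\mathcal E,\qquad
\Bigl|\sum m_kt_k\Bigr|\le C\mathcal E .
\]
Choose the integer $j\ge3$ with $j\le2N<j+1$. Then $(t_k-t_j)(t_k-t_{j+1})\ge0$ for
every $k$. Multiplying by $m_k$ and summing,
\[
-t_jt_{j+1}\le\sum m_kt_k^2-(t_j+t_{j+1})\sum m_kt_k\le C\mathcal E .
\]
The left side is at least $9(N-\frac j2)(\frac{j+1}2-N)\ge\dist(N,\hZ)$.
\end{proof}

\begin{corollary}\label{slow}
For each $\vartheta\in(0,1)$ there is $\delta>0$ with the following property. Suppose
that $F\subset K$, $\diam F\le r\le r_0$, and
\begin{equation}\label{slow1}
p(Z,r)<\delta\dist(N(Z,r),\hZ)
\end{equation}
for all $Z\in F$. Then $F$ lies within distance $\vartheta r$ of an affine
$(n-3)$-plane. If $n=2$, then $F$ is empty.
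\end{corollary}

\begin{proof}
If not, choose $Z_0,\dots,Z_{n-2}\in F$, each at distance more than $\vartheta r$ from
the affine span of the preceding ones. Their simplex has volume at least
$(\vartheta r)^{n-2}/(n-2)!$. Relabel them so that $p(Z_0,r)$ is the largest of the
drops, and let $W=w_{Z_0,r}$. The vectors $\xi_i=S_{Z_0}^{-1}(Z_i-Z_0)/r$ have length
at most $2$ and span a parallelepiped of volume at least $\vartheta^{n-2}$. So every
unit vector in their span is a combination of them with coefficients bounded by
$C(\vartheta)$. Take this span as the $y$-plane. Theorem~\ref{gap} and
Lemma~\ref{drop} give
\[
\dist(N(Z_0,r),\hZ)\le C(\vartheta)\,p(Z_0,r).
\]
This contradicts \eqref{slow1} if $\delta=1/C(\vartheta)$.
\end{proof}

\section{Decay of the frequency}

\begin{definition}
For $0<\gamma\le\frac12$ and $0<\rho\le r_0$, let $G(\gamma,\rho)$ be the set of
$Z\in K$ such that $\N(Z)\in\hZ$ and $N(Z,r)-\N(Z)\le r^{2\gamma}$ for all $r\le\rho$.
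Let $G$ be the union of these sets.
\end{definition}

The sets $G(\gamma,\rho)$ grow as $\gamma$ and $\rho$ decrease, so countably many of
them exhaust $G$.

\begin{lemma}\label{count}
For each $\tau\in(0,\frac14)$ there are $\vartheta\in(0,r_0)$,
$\gamma\in(0,\frac12]$ and sets $E_1,E_2,\ldots\subset K$, all empty if $n=2$, such
that:
\begin{enumerate}
\item[(i)] $E_k$ is a union of at most $C(\tau)\vartheta^{-k(n-3+4\tau)}$ sets of
diameter at most $\vartheta^{k+1}$.
\item[(ii)] If $l\ge1$, $k\ge2l/\tau$ and
$K_l=\{Z\in K:N(Z,\vartheta^l)\le\N(Z)+\frac14\}$, then
\[
K_l\setminus\bigcup_{j>k}E_j\subset G(\gamma,\vartheta^{k+1}).
\]
\end{enumerate}
Consequently $\dim_{\Hm}(K\setminus G)\le n-3$, and $G=K$ if $n=2$.
\end{lemma}

\begin{proof}
Let $\vartheta<\min\{r_0,\frac1{20}\}$, to be fixed below, and take $\delta$ from
Corollary~\ref{slow}. Call an index $i\ge1$ \emph{slow} for $Z$ if \eqref{slow1}
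holds with $r=\vartheta^i$, and \emph{fast} otherwise. Let $E_k$ be the set of
$Z\in K$ for which fewer than $\tau k$ of the indices $1,\dots,k$ are fast. If $n=2$,
every index is fast and $E_k=\emptyset$.

(i) Fix one of the at most $2^k$ patterns of slow and fast indices occurring in
$E_k$. Divide the points with this pattern into $C\vartheta^{-n}$ sets of diameter at
most $\vartheta$. For $i=1,\dots,k$ in turn, subdivide each set of diameter at most
$\vartheta^i$ into sets of diameter at most $\vartheta^{i+1}$. This needs at most
$C_0\vartheta^{-n}$ pieces, where $C_0=C_0(n)$. If $i$ is slow, it needs only
$C_0\vartheta^{3-n}$ pieces, by Corollary~\ref{slow}. The total over all patterns is
at most
\[
C\vartheta^{-n}(2C_0)^k\,\vartheta^{-(n-3)k-3\tau k}.
\]
Fix $\vartheta$ so small that $2C_0\le\vartheta^{-\tau}$.

(ii) Let $Z\in K_l\setminus\bigcup_{j>k}E_j$ and $\alpha=\N(Z)$. Infinitely many
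indices are fast for $Z$, and $p(Z,\vartheta^i)\to0$. Hence $\alpha\in\hZ$. The
numbers $d_i=N(Z,\vartheta^i)-\alpha$ decrease, and for $i\ge l$ they equal
$\dist(N(Z,\vartheta^i),\hZ)$. If $i>l$ is fast, then
\[
d_{i-1}-d_i\ge p(Z,\vartheta^i)\ge\delta d_i .
\]
For $j>k$, at least $\tau j-l\ge\tau j/2$ of the indices $l+1,\dots,j$ are fast. Thus
$d_j\le(1+\delta)^{-\tau j/2}\le\vartheta^{4\gamma j}$, for a small $\gamma$ depending
only on $\tau,\vartheta,\delta$. If $\vartheta^{j+1}\le r\le\vartheta^j$, it follows
that $N(Z,r)-\alpha\le d_j\le r^{2\gamma}$.

Finally, the sets $K_l$ cover $K$, so $K\setminus G\subset\limsup_kE_k$ by (ii). By
(i), this set has dimension at most $n-3+4\tau$ when $n\ge3$. Let $\tau\downarrow0$.
\end{proof}

\section{Tangent functions at points of decay}

In this section constants may depend on $\gamma$, but not on $\rho$.

\begin{lemma}\label{limit}
Let $Z\in G(\gamma,\rho)$ and $\alpha=\N(Z)$. As $r\downarrow0$, the functions
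$w_{Z,r}$ converge in $C^1_{\rm loc}(\R^n)$ to a symmetric harmonic function
$\varphi_Z$, homogeneous of degree $\alpha$, with $\|\varphi_Z\|_{B_1}=1$. There is
$\lambda_Z\in(0,C\rho^{-\alpha}]$ such that, for $r,|X|\le\rho/20$ and $|e|\le2$,
\begin{gather}
\bigl|\,\|D_ew_{Z,r}\|_{B_1}-\|D_e\varphi_Z\|_{B_1}\bigr|\le Cr^\gamma,\label{rate1}\\
\G\bigl(w(Z+S_ZX),\lambda_Z\varphi_Z(X)\bigr)
\le C\lambda_Z|X|^{\alpha+2\gamma/(n+2)}.\label{rate2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{growth}, $|r\partial_r\log(r^{-\alpha}\lambda(Z,r))|\le Cr^{2\gamma}$ for
$r\le\rho$. So $r^{-\alpha}\lambda(Z,r)$ has a limit
$\lambda_Z\in(0,C\rho^{-\alpha}]$, and
\[
W_r:=\frac{w(Z+rS_Z\,\cdot)}{\lambda_Zr^\alpha}=e^{O(r^{2\gamma})}w_{Z,r}.
\]
We have $r\partial_rW_r=(X\cdot D-\alpha)W_r$, and $p(Z,r)\le Cr^{2\gamma}$ for
$r\le\rho/20$. By \eqref{drop1} and \eqref{cacc1},
\[
\|r\partial_rW_r\|_{B_1}+\|r\partial_rDW_r\|_{B_1}\le Cr^\gamma .
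\]
Almost every open ray from $Z$ misses $\K$, so we can integrate in $r$ along a smooth
branch. For $s<r$ this gives
\[
\|\G(W_r,W_s)\|_{B_1}+\|\G(DW_r,DW_s)\|_{B_1}\le Cr^\gamma .
\]
The $W_r$ are bounded in $C^{1,\beta}(B_{20})$, so they converge in
$C^1(\overline B_1)$ to a limit $\varphi_Z$, and \eqref{rate1} holds. The identity
$W_r(tX)=t^\alpha W_{tr}(X)$ gives convergence on all balls and the homogeneity of
$\varphi_Z$. The limit is harmonic because $\|\Delta W_r\|_{B_1}\le Cr$. Finally,
$\G(W_r,\varphi_Z)$ is $C$-Lipschitz on $\overline B_1$ with $L^2$ norm at most
$Cr^\gamma$. Its supremum is therefore at most $Cr^{2\gamma/(n+2)}$, which is
\eqref{rate2}.
\end{proof}

For $Z\in G$ define a quadratic form on $\R^n$ by
\[
Q_Z(e)=\|D_{S_Z^{-1}e}\,\varphi_Z\|_{B_1}^2 .
\]
If $Z,Z'\in G(\gamma,\rho)$ and $0<r=|Z'-Z|\le\rho/20$, then \eqref{drop2} and
\eqref{rate1} give
\begin{equation}\label{secant}
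Q_Z\bigl((Z'-Z)/r\bigr)\le Cr^{2\gamma}.
\end{equation}

\begin{lemma}\label{rank}
There is $\kappa_0>0$ such that every $Q_Z$, $Z\in G$, has at least two eigenvalues
$\ge\kappa_0$. If $Q_Z$ has rank two, then
$\varphi_Z=\{\pm\re(c(x_1+ix_2)^{\N(Z)})\}$ in suitable orthonormal coordinates, with
$c\in\mathbb C^m\setminus\{0\}$.
\end{lemma}

\begin{proof}
The functions $\varphi_Z$ are bounded in $C^{1,\beta}(B_2)$. If the first claim
failed, a limit of them would be non-zero, harmonic, homogeneous of some degree
$\alpha\ge3/2$, and a function of one variable. This is impossible, since $t^\alpha$
is not affine.

If the rank is two, $\varphi_Z$ depends on only two variables $x_1,x_2$. Near a point
where it is non-zero, a branch is harmonic and homogeneous of degree $\alpha=\N(Z)$,
so it equals $\re(c(x_1+ix_2)^\alpha)$ with $c\ne0$. The gradient of this function
has norm $\alpha|c||x|^{\alpha-1}$. So continuation around the axis never meets
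$\K_{\varphi_Z}$, and the formula holds everywhere.
\end{proof}

\begin{lemma}\label{cone}
Given $\gamma$ and $\kappa>0$, there is $\sigma>0$ with the following property. Let
$0\le d\le n-2$, and let $F\subset G(\gamma,\rho)$ have diameter at most
$s\le\min\{\sigma,\rho/20\}$. Suppose that $Q_Z$ has at least $n-d$ eigenvalues
$\ge\kappa$ for each $Z\in F$. Then $F$ is covered by $C(n)$ graphs of $1$-Lipschitz
functions over $d$-planes, and $\Hm^d(F)\le C(n)s^d$.
\end{lemma}

\begin{proof}
For each $Z\in F$ there is a $d$-dimensional subspace $\Sigma_Z$ with
$Q_Z\ge\kappa\dist(\cdot,\Sigma_Z)^2$. Split $F$ into $C(n)$ classes, in each of which
the projection onto $\Sigma_Z$ is within $\frac14$ of the projection onto a fixed
subspace $\Sigma$. Let $Z\ne Z'$ be in one class and $e=(Z'-Z)/|Z'-Z|$. If $\sigma$
is small, \eqref{secant} gives $\dist(e,\Sigma_Z)\le\frac14$. Hence
$\dist(e,\Sigma)\le\frac12$, and the class is a $1$-Lipschitz graph over a subset of
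$\Sigma$.
\end{proof}

\section{Proofs of Theorems A, A$'$ and C}

Countably many charts of the form \eqref{chart}, restricted to $B_{1/8}$, cover
$\sing M$. It therefore suffices to argue in one of them.

\begin{proof}[Proof of Theorems A and A$'$]
By Lemma~\ref{count}, $K\setminus G$ has dimension at most $n-3$. By
Lemma~\ref{cone} with $d=n-3$ and $\kappa=1,\frac12,\frac13,\dots$, so does the set of
$Z\in G$ for which $Q_Z$ has rank at least three. Both sets are empty if $n=2$. Let
$\mathcal S$ consist of the branch points above them.

Let $P$ be any other branch point, lying above $Z\in K$. Then $k_P=2\N(Z)\ge3$ is an
integer, and $\varphi_Z$ has the form given in Lemma~\ref{rank}. By \eqref{rate2},
\[
\G(w(Z+X),\psi(X))=O(|X|^{k_P/2+\gamma_P}),\qquad
\psi=\lambda_Z\varphi_Z\circ S_Z^{-1},
\]
for some $\gamma_P\in(0,\mu]$. Since $Dw(Z)=0$, we have
$S_Z=(\Id+\Lambda^T\Lambda)^{-1/2}$ with $\Lambda=Dh(Z)$. So $\iota S_Z$ is an
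isometry from $\R^n$ to $T_PM$. In the coordinates it defines, Lemma~\ref{tilt} gives
\eqref{expansion} with leading term $\lambda_Z\Pi\varphi_Z\ne0$. The regularity of
$\widetilde u_P$ and $\widetilde h_P$ is Theorem~\ref{SW}(i) in a chart centred at $P$.

Theorem A$'$ follows from Theorem A by the reverse implication in Lemma~\ref{tilt},
applied to the original function $u$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The set $K\setminus G$ is $\Hm^{n-2}$-null. The set $G$ is countably
$(n-2)$-rectifiable by Lemma~\ref{cone} with $d=n-2$ and $\kappa=\kappa_0$. If $n=2$,
then at every $Z\in K$ we have $w_{Z,r}\to\varphi_Z$ in $C^1$, and $|D\varphi_Z|>0$ on
$\partial B_1$. So $Z$ is isolated in $\K$. Positivity of the measure is
Theorem~\ref{SW}(ii).

Now let $n\ge3$ and take $\tau=\frac18$ in Lemma~\ref{count}. We claim that
$\Hm^{n-2}(K_l)<\infty$ for each $l$. The sets $F_k=K_l\setminus\bigcup_{j>k}E_j$
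increase, and they exhaust $K_l$ up to the null set $\limsup E_k$. For large $k$ we
have $F_k\subset G(\gamma,\vartheta^{k+1})$, so $F_k$ has finite measure by
Lemma~\ref{cone}. Moreover $F_k\setminus F_{k-1}\subset E_k$. Cut each set in
Lemma~\ref{count}(i) into $C(n)$ pieces of diameter at most $\vartheta^{k+1}/20$.
Then Lemma~\ref{cone} gives
\[
\Hm^{n-2}(F_k\setminus F_{k-1})\le C\vartheta^{-k(n-5/2)}\vartheta^{k(n-2)}
=C\vartheta^{k/2}.
\]
This is summable, which proves the claim.

By Lemma~\ref{cacc}, $\N(Z)=\lim_{r\downarrow0}\log\sup_{B_r(Z)}|w|/\log r$. By
\eqref{tilt1}, this is also the vanishing order of $\widetilde w_P$ at $0$. So $\N$
is independent of the chart, and it is an upper semicontinuous function on $\sing M$.
The sets
\[
\Gamma_j=\bigl\{P\in\sing M\cap(B\times\R^m):\ \tfrac j4\le\N(P)<\tfrac{j+1}4\bigr\}
\]
are therefore locally compact, and only finitely many are non-empty. Given
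$P\in\Gamma_j$, take a chart centred at $P$ and choose $l$ with
$N(0,\vartheta^l)<\frac{j+1}4$. This inequality persists at nearby points of $K$. So a
neighbourhood of $P$ in $\Gamma_j$ lies in the graph of $h$ over $K_l$, and has
finite measure.
\end{proof}

\section{Points of frequency $3/2$: proof of Theorem B}

We again assume \eqref{chart}. When the frequency is close to $3/2$, no scale is slow.

\begin{lemma}\label{fast}
There are $\eta,\delta>0$ such that, if $Z\in K\cap B_{1/16}$, $r\le r_0$ and
$N(Z,20r)\le\frac32+\eta$, then $p(Z,r)\ge\delta(N(Z,r)-\frac32)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(Z,r)$ along which $N(Z,20r)\to\frac32$ and
$p=p(Z,r)=o(N-\frac32)$. We omit the index and pass to subsequences freely. By
\eqref{drop1}, Lemma~\ref{cacc} and Theorem~\ref{SW}(iv), we have $r\to0$ and, in
suitable coordinates,
\[
W\to\{\pm\re(c(x_1+ix_2)^{3/2})\}\quad\text{in }C^1(B_{10}),\qquad c\ne0 .
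\]
On any fixed circle around the axis $\{x=0\}$, a branch of $W$ eventually changes
sign after one turn. The disc bounded by that circle then contains a branch point.
So there are $\xi_i\in\K_W$ with $\xi_i\to e_i/2$ for $i=3,\dots,n$.

Put $\varepsilon=\max_i\|D_{\xi_i}W\|_{B_9}$, with $\varepsilon=0$ if $n=2$. Then
$\varepsilon\to0$. Theorem~\ref{gap}, with the span of the $\xi_i$ as $y$-plane, gives
$N-\frac32\le C(p+\varepsilon^2)$. Hence
\begin{equation}\label{small}
N-\tfrac32\le C\varepsilon^2,\qquad \|LW\|_{B_{10}}^2+r\le Cp=o(\varepsilon^2).
\end{equation}
In particular $\varepsilon>0$ and $n\ge3$. We may assume that the maximum is attained
at $\xi=\xi_3$. Let $v=D_\xi W/\varepsilon$.

\emph{Step 1: the limit of $v$.} By \eqref{cacc1} and \eqref{small},
$\|Dv\|_{B_8}\le C$ and
\[
(X\cdot D-N+1)v=D_\xi(LW)/\varepsilon\to0\quad\text{in }L^2(B_9).
\]
Since $\|v\|_{B_9}=1$, integration along rays shows that $\|v\|_{B_1}$ is bounded away
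from zero. Also $\Delta v=D_\xi(\Delta W/\varepsilon)$, and $\Delta W/\varepsilon\to0$
in $L^2$. So on the double cover of $B_8\setminus\{x=0\}$, $v$ converges locally
weakly in $W^{1,2}$ to a harmonic function $\psi$ of finite energy. It is homogeneous
of degree $\frac12$ and changes sign under $\theta\mapsto\theta+2\pi$. By Rellich's
theorem $|v|\to|\psi|$ in $L^2(B_8)$, so $\psi\ne0$.

Expand $\psi$ in the modes $e^{ik\theta/2}$, $k$ odd. On $S^{n-1}$ the $k$-th
coefficient, if non-zero, is a finite energy eigenfunction of
$-\Delta_{S^{n-1}}+k^2/(4|x|^2)$ with eigenvalue $\frac12(n-\frac32)$. This operator
has the positive eigenfunction $|x|^{|k|/2}$, which is therefore its ground state,
with eigenvalue $\frac{|k|}2(n-2+\frac{|k|}2)$. So only $k=\pm1$ occur, and
\begin{equation}\label{psi}
\psi=\re(c'(x_1+ix_2)^{1/2}),\qquad c'\ne0 .
\end{equation}

\emph{Step 2: vanishing at $\xi$.} Let $Z'=Z+rS_Z\xi\in K$ and
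\[
v'=((X-\xi)\cdot D-\tfrac32)W=LW+(N-\tfrac32)W-\varepsilon v .
\]
By \eqref{small}, $|v'|/\varepsilon\to|\psi|$ in $L^2(B_8)$. By \eqref{centre},
$\|(X\cdot D-\frac32)w_{Z',r}\|_{B_2}\le C\varepsilon$, and then
$N(Z',r)-\frac32\le C\varepsilon$ by \eqref{growth}. The derivatives of $w_{Z',r}$
along the vectors $S_{Z'}^{-1}S_Z\xi_i$ are also $O(\varepsilon)$ in $L^2(B_2)$. So
Theorem~\ref{gap} at $Z'$ gives $N(Z',r)-\frac32\le C\varepsilon^2$.

For $s\le\frac1{20}$, monotonicity, \eqref{drop1} and \eqref{growth} now yield
\[
\|(X\cdot D-\tfrac32)w_{Z',sr}\|_{B_2}\le C\varepsilon,\qquad
\lambda(Z',sr)\le Cs^{3/2}\lambda(Z',r).
\]
Thus $\int_{B_s(\xi)}|v'|^2\le Cs^{n+3}\varepsilon^2$, and in the limit
$\int_{B_s(e_3/2)}|\psi|^2\le Cs^{n+3}$. By \eqref{psi} the left side is a positive
multiple of $s^{n+1}$. This is a contradiction for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem B]
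Take a chart centred at $P_0$. By \eqref{drop1}, every tangent function at $P_0$ has
degree $\N(0)$, so $\N(0)=\frac32$. By continuity and monotonicity,
Lemma~\ref{fast} applies to all $Z\in K$ in some neighbourhood $U$ of $0$ and all $r$
below a fixed radius. It gives
\[
N(Z,r)-\tfrac32\le(1+\delta)^{-1}\bigl(N(Z,20r)-\tfrac32\bigr).
\]
By iteration, $\N=\frac32$ on $K\cap U$, and $K\cap U\subset G(\gamma,\rho)$ for some
$\gamma$ and $\rho$. By Theorem~\ref{SW}(iv), $Q_Z$ has rank two at these points. So
\eqref{rate2} and Lemma~\ref{tilt} give \eqref{expansion} with $k_P=3$ and uniform
constants.

Let $\Sigma_Z=\ker Q_Z$. Take $Z,Z'\in K\cap U$ with $r=|Z'-Z|$ small. By
\eqref{secant} and Lemma~\ref{rank},
\begin{equation}\label{flat}
\dist(Z'-Z,\Sigma_Z)\le Cr^{1+\gamma}.
\end{equation}
If $e\in\Sigma_Z$ is a unit vector, then
$\|D_{S_Z^{-1}e}\,w_{Z,4r}\|_{B_1}\le Cr^\gamma$ by \eqref{rate1}. Doubling,
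\eqref{centre} and \eqref{rate1} at $Z'$ then give $Q_{Z'}(e)\le Cr^{2\gamma}$. So
$Z\mapsto\Sigma_Z$ is $\gamma$-H\"older.

Choose coordinates with $\Sigma_0=\{x=0\}$, and let $\sigma$ be small. By
\eqref{flat}, each disc $B^2_\sigma\times\{y\}$ with $|y|<\sigma$ contains at most one
point of $K$. Since $w_{0,\sigma}$ is $C^1$-close to $\varphi_0$, a branch of $w$
changes sign around the boundary of the disc. So the disc contains a branch point.
Hence near $0$ the set $K$ equals $\mathcal B_u$ and is the graph of a function of
$y$. By \eqref{flat} this graph is differentiable, with tangent plane $\Sigma_Z$ at
$Z$, so it is $C^{1,\gamma}$. Finally, $\sing M$ is its image under the $C^{1,1}$
embedding $X\mapsto(X,h(X))$.
\end{proof}

\end{document}
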